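\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\begin{document}

\title[Random stabilizers and separation cutoffs]{Random stabilizers and
separation cutoffs for random walk on irreducible representations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} Short proofs are given of Fulman's exact formulas and
asymptotics for the separation distance of random walk on the
irreducible representations of $S_n$ and $GL(n,q)$. For both groups,
the distance after $r$ steps is the chance that $r$ random points have
a nontrivial stabilizer. The reason is that the sum of a character
over a subgroup is never negative. No tableaux, branching rules, or
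classification of irreducible representations are needed.
\end{abstract}

\maketitle

\section{Introduction}

Tensoring repeatedly with a fixed representation $\eta$ of a finite
group $G$ produces a Markov chain on the set $Irr(G)$ of its complex
irreducible representations. The paper \cite{BDLT} surveys these chains
and their uses. Write $d_{\lambda}$ for the dimension of $\lambda$ and
$m_{\rho}(\tau)$ for the multiplicity of $\rho$ in $\tau$. The
transition probabilities and the stationary distribution (Plancherel
measure) are
\[ K(\lambda,\rho) = \frac{d_{\rho}\, m_{\rho}(\lambda \otimes \eta)}
{d_{\lambda} d_{\eta}}, \qquad \pi(\lambda) = \frac{d_{\lambda}^2}{|G|}. \]
We start the chain at the trivial representation $\hat{1}$ and study its
separation distance
\[ s(r) = \max_{\lambda \in Irr(G)} \left[ 1 -
\frac{K^r(\hat{1},\lambda)}{\pi(\lambda)} \right]. \]

Fulman \cite{F1} found $s(r)$ exactly when $G=S_n$ and $\eta$ is the
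permutation representation on $n$ symbols, and showed that for fixed
real $c$,
\[ s(n \log(n)+cn) = 1-e^{-e^{-c}}(1+e^{-c}) + O \left(
\frac{\log(n)}{n} \right). \]
He also treated $GL(n,q)$ permuting the vectors of $\ff_q^n$. These
results are Theorems 3.5 and 4.5 of \cite{F1}. We reprove them in full
as Theorems \ref{sym} and \ref{gl}, with a slightly better lower bound
in the second.

The main difficulty is to locate the maximum defining $s(r)$. In
\cite{F1} this is done by computing $K^r(\hat{1},\lambda)/\pi(\lambda)$
as a sum of non-negative terms. For $S_n$, the computation uses the
branching rules and matches two inclusion-exclusion expansions. For
$GL(n,q)$, it uses Moebius inversion on the subspace lattice, after
which the maximizer is found from the classification of
$Irr(GL(n,q))$ and a result on the constituents of tensor powers
\cite{F2}. Other treatments of the symmetric group case use the RSK
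correspondence (see \cite{F1}) or up and down operators on Young's
lattice (\cite{F3}, \cite{F4}). In both \cite{F1} and \cite{F3} the
error term is quoted from a Poisson approximation theorem.

We keep Fulman's idea of looking for non-negative terms, but obtain them
without computation. The argument has two steps.

\begin{enumerate}
\item For any permutation representation $\eta$, the ratio
$K^r(\hat{1},\lambda)/\pi(\lambda)$ is the expected sum of the
normalized character of $\lambda$ over the stabilizer of $r$ random
points. This sum is never negative, and it equals $1$ when the
stabilizer is trivial.

\item One exhibits a single $\lambda$ whose character sums to $0$ over
each nontrivial stabilizer. For $S_n$ the sign character works, and for
$GL(n,q)$ with $q>2$ a character of the determinant works. For $q=2$
there is a short argument with companion matrices.
\end{enumerate}

Both steps have precedents. Step 1 is a probabilistic form of the
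decomposition of $r$-tuples into orbits. Benkart, Halverson and Harman
combine that decomposition with Young's rule to compute tensor power
multiplicities for $S_n$ (\cite{BHH}; see also Section 3.1 of
\cite{BH}). Reading a power of a fixed point ratio as the chance of
fixing random points is the basis of the method of Liebeck and Shalev
\cite{LS} for bounding base sizes. The closest work to Step 2 is that of
del Valle \cite{dV}. He shows that if a homomorphism $G \to \{\pm 1\}$
is nontrivial on every nontrivial pointwise stabilizer, then its
multiplicity in $\eta^{\otimes r}$ is the number of regular orbits on
$r$-tuples. This gives the value of our ratio at the sign character,
although \cite{dV} is not concerned with minimizing the ratio or with
Markov chains. What is added here is the observation that these ideas
determine $s(r)$ with no information about the other representations,
together with the elementary Lemma \ref{hyperplane} for $GL(n,q)$ and a
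direct bound on the error term.

Section \ref{prelim} carries out Step 1. Sections \ref{symirrep} and
\ref{glirrep} complete the proofs for $S_n$ and $GL(n,q)$
respectively.

\section{Preliminaries} \label{prelim}

Let $\chi^{\lambda}$ be the character of $\lambda$. For a subgroup $H$
of $G$, let $\lambda^H$ be the space of vectors of $\lambda$ fixed by
$H$. Averaging over $H$ is a projection onto $\lambda^H$, so taking
traces gives
\begin{equation} \label{subgroup}
\sum_{g \in H} \chi^{\lambda}(g) = |H| \dim(\lambda^H).
\end{equation}

From now on $G$ acts on a finite set $\Omega$, and $\eta$ is the
associated permutation representation. Thus $d_{\eta}=|\Omega|$, and
$\chi^{\eta}(g)$ is the number $fp(g)$ of fixed points of $g$. Choose
$x_1,\ldots,x_r$ independently and uniformly from $\Omega$, and set
\[ H_r = \{ g \in G : gx_i=x_i \mbox{ for } 1 \leq i \leq r \}. \]

\begin{prop} \label{stab} Suppose that $\sigma \in Irr(G)$ satisfies
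$\sigma^{H_r}=0$ whenever $H_r \neq 1$. Then the maximum defining $s(r)$
is attained at $\sigma$, and
\[ s(r) = \pp(H_r \neq 1). \]
\end{prop}

\begin{proof} Along a path of the chain the factors
$d_{\rho}/d_{\lambda}$ telescope, so that $K^r(\hat{1},\lambda) =
d_{\lambda} m_{\lambda}(\eta^{\otimes r})/|\Omega|^r$. By orthogonality
of characters, $m_{\lambda}(\eta^{\otimes r}) = \frac{1}{|G|} \sum_g
fp(g)^r \chi^{\lambda}(g)$. Since $(fp(g)/|\Omega|)^r = \pp(g \in H_r)$,
it follows that
\begin{equation} \label{key}
\frac{K^r(\hat{1},\lambda)}{\pi(\lambda)} = \sum_{g \in G} \pp(g \in
H_r) \frac{\chi^{\lambda}(g)}{d_{\lambda}} = \ee \left[ \sum_{g \in H_r}
\frac{\chi^{\lambda}(g)}{d_{\lambda}} \right].
\end{equation}
The sum in brackets is $1$ if $H_r=1$. If $H_r \neq 1$, then by
\eqref{subgroup} it is non-negative for every $\lambda$ and zero for
$\lambda=\sigma$. Hence the minimum of \eqref{key} over $\lambda$ is
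$\pp(H_r=1)$, and it is attained at $\sigma$. \end{proof}

\section{The symmetric group} \label{symirrep}

Here $G=S_n$ and $\Omega=\{1,\ldots,n\}$. We use the convention $0^0=1$,
and the time $n\log(n)+cn$ may be rounded to an integer in either
direction.

\begin{theorem} \label{sym} The separation distance of the walk on
$Irr(S_n)$ is attained at the sign representation and has the following
properties.
\begin{enumerate}
\item For all $r \geq 0$,
\[ s(r) = \sum_{i=0}^{n-2} (-1)^{n-i} \binom{n}{i} (n-i-1) \left(
\frac{i}{n} \right)^r. \]
\item If $c \in \mathbb{R}$ is fixed, then as $n \rightarrow \infty$,
\[ s(n \log(n)+cn) = 1-e^{-e^{-c}}(1+e^{-c}) + O \left(
\frac{\log(n)}{n} \right). \]
\end{enumerate}
\end{theorem}

\begin{proof} Let $U$ be the number of symbols missing from
$x_1,\ldots,x_r$. The group $H_r$ consists of all permutations of these
symbols. It is trivial if $U \leq 1$. Otherwise it contains a
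transposition, and so fixes no nonzero vector of the sign
representation. By Proposition \ref{stab},
\[ s(r) = \pp(U \geq 2). \]

The binomial theorem gives $\sum_{k \geq 0} (-1)^k \binom{U}{k} =
1_{U=0}$ and $\sum_{k \geq 0} (-1)^k k \binom{U}{k} = -1_{U=1}$.
Subtracting, one obtains $1_{U \geq 2} = \sum_{k \geq 2} (-1)^k (k-1)
\binom{U}{k}$. A given set of $k$ symbols is missed with probability
$(1-k/n)^r$, so taking expectations yields
\begin{equation} \label{sieve}
s(r) = \sum_{k=2}^n (-1)^k (k-1) \binom{n}{k} \left( 1-\frac{k}{n}
\right)^r.
\end{equation}
This is part 1, with $i=n-k$.

For part 2, put $\mu=ne^{-r/n}$. For $k \leq n$ one has $\binom{n}{k}
(1-k/n)^r = \theta_k \mu^k/k!$, where
\[ \theta_k = \left[ \left( 1-\frac{k}{n} \right) e^{k/n} \right]^r \,
\prod_{j=0}^{k-1} \left( 1-\frac{j}{n} \right). \]
Now $1-t^2 \leq (1-t)e^t \leq 1$ for $t \in [0,1]$, and $\prod (1-a_j)
\geq 1-\sum a_j$ for $a_j \in [0,1]$. Therefore
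\[ 0 \leq 1-\theta_k \leq \frac{rk^2}{n^2} + \frac{k^2}{n}. \]
This remains true for $k>n$ if we set $\theta_k=0$ there. Comparing
\eqref{sieve} term by term with $\sum_{k \geq 2} (-1)^k (k-1) \mu^k/k! =
1-e^{-\mu}(1+\mu)$ gives
\[ \left| s(r) - \left[ 1-e^{-\mu}(1+\mu) \right] \right| \leq
\frac{r+n}{n^2} \sum_{k \geq 2} \frac{k^3 \mu^k}{k!}. \]
If $r=n\log(n)+cn+O(1)$, then $\mu=e^{-c}+O(1/n)$. The last series is
then bounded and $(r+n)/n^2=O(\log(n)/n)$, which proves part 2.
\end{proof}

{\bf Remarks:}
\begin{enumerate}
\item The limit in part 2 tends to $1$ as $c \rightarrow -\infty$ and to
$0$ as $c \rightarrow \infty$. As $\pp(U \geq 2)$ is non-increasing in
$r$, it follows that for fixed $\epsilon \in (0,1)$ the separation
distance tends to $1$ at time $(1-\epsilon)n\log(n)$ and to $0$ at time
$(1+\epsilon)n\log(n)$. This is the separation cutoff.

\item Passing to the limit term by term is the classical way of
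treating the occupancy problem (Section IV.2 of \cite{Fe}). The proof of
part 2 simply keeps track of the error.
\end{enumerate}

\section{The general linear group} \label{glirrep}

Now let $G=GL(n,q)$ act on $\Omega=V=\ff_q^n$, so that $\chi^{\eta}(g) =
q^{\dim \ker(g-1)}$. As in \cite{F1}, the trivial group $GL(1,2)$ is
excluded. The next lemma supplies a substitute for the sign
representation.

\begin{lemma} \label{hyperplane} Suppose that $(n,q) \neq (1,2)$. Let $H$
be the subgroup of $GL(n,q)$ fixing every vector of a hyperplane $W$.
Then some $\sigma \in Irr(GL(n,q))$ satisfies $\sigma^H=0$.
\end{lemma}

\begin{proof} The determinant maps $H$ onto $\ff_q^*$. So if $q>2$, let
$\sigma$ be the determinant followed by a nontrivial character of
$\ff_q^*$. In $GL(2,2) \cong S_3$ the subgroup $H$ has order 2, and the
sign representation works.

Suppose then that $q=2$ and $n \geq 3$. Let $\alpha$ generate
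$\ff_{2^n}^*$, and let $p_1,p_2$ be the minimal polynomials of
$\alpha,\alpha^{-1}$ over $\ff_2$. Both are irreducible of degree $n$.
They are distinct, because the roots of $p_1$ are the $\alpha^{2^i}$
with $0 \leq i<n$, and $0<2^i+1<2^n-1$ for these $i$. Let $C_j$ be the
set of elements of $G$ with characteristic polynomial $p_j$. It contains
the companion matrix of $p_j$.

We claim that each coset $gH$ contains equally many elements of $C_1$
and of $C_2$. If the coset misses both sets there is nothing to prove,
so assume that $g \in C_1 \cup C_2$. The $n-1$ linear conditions
$v,gv,\ldots,g^{n-2}v \in W$ have a solution $v \neq 0$. Since its
characteristic polynomial is irreducible, $g$ has no invariant subspace
other than $0$ and $V$. Hence $v,gv,\ldots,g^{n-1}v$ is a basis of $V$,
and its first $n-1$ members form a basis of $W$. The coset $gH$ consists
of the invertible maps which agree with $g$ on $W$, and in this basis
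these are precisely the invertible companion matrices. Exactly one of
them lies in $C_1$ and exactly one in $C_2$, proving the claim.

The claim says that the nonzero central element $z = \sum_{g \in C_1} g -
\sum_{g \in C_2} g$ of the group algebra $\mathbb{C}G$ satisfies
\[ z \sum_{h \in H} h = 0. \]
Since $z$ is nonzero on the regular representation, it is nonzero on
some irreducible $\sigma$, where it acts as a scalar by Schur's lemma.
Thus $\sum_{h \in H} h$ acts as zero on $\sigma$, which means that
$\sigma^H=0$. \end{proof}

Let $\qb{n}{b} = \prod_{j=1}^b \frac{q^{n-j+1}-1}{q^j-1}$. In order to
write $s(r)$ in the form given in Corollary 4.4 of \cite{F1}, and for no
other purpose, we use the $q$-binomial theorem (Theorem 3.3 of
\cite{An}):
\begin{equation} \label{qbinom}
\prod_{i=0}^{n-1} (1+q^i t) = \sum_{b=0}^n q^{\binom{b}{2}} \qb{n}{b}
t^b.
\end{equation}

\begin{theorem} \label{gl} Suppose that $(n,q) \neq (1,2)$.
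\begin{enumerate}
\item For all $r \geq 0$,
\[ s(r) = 1-\prod_{i=0}^{n-1} (1-q^{i-r}) = \sum_{b=1}^n (-1)^{b+1}
q^{\binom{b}{2}} \qb{n}{b} q^{-rb}. \]
\item One has $s(r)=1$ for $r<n$, and for each integer $c \geq 0$,
\[ \frac{1}{q^{c+1}} \leq s(n+c) \leq \frac{2}{q^{c+1}}. \]
\item For fixed $q$ and a fixed integer $c \geq 0$,
\[ \lim_{n \rightarrow \infty} s(n+c) = 1-\prod_{m=1}^{\infty}
(1-q^{-(c+m)}). \]
\end{enumerate}
\end{theorem}

\begin{proof} Take $\sigma$ from Lemma \ref{hyperplane}. If
$x_1,\ldots,x_r$ span $V$, then $H_r=1$. If not, they lie in a
hyperplane, so $H_r$ contains a conjugate of $H$. Then $\sigma^{H_r}=0$,
and in particular $H_r \neq 1$. By Proposition \ref{stab}, $1-s(r)$ is
the probability that $x_1,\ldots,x_r$ span $V$. Equivalently, it is the
probability that a uniform $n \times r$ matrix over $\ff_q$ has linearly
independent rows. Choosing the rows one at a time shows that this is
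$\prod_{i=0}^{n-1} (1-q^{i-r})$. Setting $t=-q^{-r}$ in \eqref{qbinom}
completes part 1.

If $r<n$, the factor with $i=r$ vanishes and $s(r)=1$. For $c \geq 0$,
\[ s(n+c) = 1-\prod_{m=1}^n (1-q^{-(c+m)}). \]
Part 3 is now immediate. Moreover this expression is at least
$q^{-(c+1)}$ and at most $\sum_{m \geq 1} q^{-(c+m)} \leq 2q^{-(c+1)}$,
which gives part 2. \end{proof}

{\bf Remarks:}
\begin{enumerate}
\item Part 2 gives a separation cutoff at time $n$. The corresponding
lower bound in \cite{F1} is $q^{-(c+1)}-4q^{-(2c+3)}$.

\item The conclusion of Lemma \ref{hyperplane} is known from the theory
of cuspidal representations; see for instance the proof of Proposition
6.1.1 of \cite{GH}. That theory also provides labels for maximizing
representations, as in \cite{F1}. Theorem \ref{gl} needs only the
existence of one. The companion matrix step above is a simple case of
Wimmer's theorem on completing a matrix so as to have a prescribed
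characteristic polynomial (see Theorem 2.1 of \cite{R}).
\end{enumerate}

\end{document}
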